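\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\ent}{h}
\DeclareMathOperator{\card}{card}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lang}{\mathcal L}
\newcommand{\tX}{\widetilde X}
\newcommand{\PH}{P_{\langle H\rangle}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On Krieger's criteria for images of sofic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krieger found decidable criteria for the existence of a homomorphism between
topologically transitive sofic systems, and for the existence of a
homomorphism of a topologically mixing sofic system onto one of smaller
entropy. We state both criteria as a single condition on the paths of a finite
graph, and we give short proofs. The tools are markers and the pigeonhole
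principle.
\end{abstract}
\maketitle

\section{Introduction}
For a finite alphabet $\Sigma$ let $S$ be the shift on $\Sigma^{\Z}$,
$(Sx)_i=x_{i+1}$. A subshift is a non-empty closed set $X\subset\Sigma^{\Z}$
with $SX=X$, and a homomorphism of subshifts is a continuous map that commutes
with the shifts. A subshift that can be described by forbidding finitely many
words is of finite type, and the images of such subshifts under homomorphisms
are called sofic \cite{W}. Our general reference is \cite{LM}.

When does a sofic system $X$ map into, or onto, a sofic system $\tX$? Every
period that occurs in $X$ has to be a multiple of a period that occurs in
$\tX$. Boyle \cite{B} proved that this suffices for a surjection if $\tX$ is
mixing, of finite type, and of smaller entropy than $X$. For sofic targets,
sufficient conditions were obtained by Boyle \cite{B}, Thomsen \cite{T} and
Nielsen \cite{N}. Conditions that are necessary, sufficient and decidable are
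due to Krieger \cite{Kr2}. They ask for a homomorphism $\varphi_\circ$ on the
points of period at most $H$, for a computable $H$, that is \emph{accompanied}
by a consistent choice of images for the transitions between these points. For
a surjection one also needs images for the transitions from and to
synchronizing words. For recent work on the corresponding embedding problem
see \cite{MMW}.

We prove the criterion for homomorphisms in Section 4 (Theorem \ref{thm:hom}),
for arbitrary sofic systems. The homomorphism that we construct has a radius
that is bounded in advance, and decidability follows in Section 5. In Section 6
we prove the criterion for surjections and its decidability (Theorem
\ref{thm:onto}), for transitive $X$ and mixing $\tX$ of smaller entropy. We
state the conditions without the normal forms of \cite{Kr2}, and with a
different explicit lower bound for $H$. Remarks \ref{rem:hom} and
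\ref{rem:onto} compare the formulations.

The proofs are short for two reasons. First, we do not rewrite a point so as to
create periodic stretches in it. We only cut it at places where a periodic
stretch could be inserted (Section 3). The insertion is carried out in the
verification, where it need not preserve lengths. Second, surjectivity is
obtained afterwards, by a recoding that applies to any homomorphism with a
synchronizing word in its image (Lemma \ref{lem:recode}). In contrast to
\cite{Kr2}, this uses neither Boyle's factor theorem nor Marcus's approximation
by subshifts of finite type \cite{M}.

Markers are from \cite{Kr1}. Accompanying maps, and the use of a short word that
fixes the context class of a prefix, are from \cite{Kr2}. The idea of bounding
a radius by pumping the input at markers and contracting the output belongs to
Salo and T\"orm\"a. They combine it with a Ramsey argument to decide whether a
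homomorphism of sofic systems has a section \cite[Theorem 1]{ST}. Applied to the
projection $X\times\tX\to X$, their theorem also decides the existence of a
homomorphism $X\to\tX$. It does not address the existence of a surjection. To
our recollection, the reformulation of the factor problem in Lemma
\ref{lem:recode} goes back to Nielsen's thesis \cite{N}, which we were unable to
consult. We claim no novelty for that statement, and we prove it in full.

\section{Preliminaries}
Let $X\subset\Sigma^{\Z}$ and $\tX\subset\widetilde\Sigma^{\Z}$ be sofic. We
write $\Lang(X)$ for the set of admissible words, $\Lang_j(X)$ for those of
length $j$, $\ell(w)$ for the length of $w$, and $\ent$ for topological entropy.
For a non-empty word $a$, the point $a^\infty$ has period $\ell(a)$ and carries
$a$ on $[0,\ell(a))$. The set of points of $X$ of least period at most $H$ is
$\PH(X)$. A homomorphism $\varphi$ has \emph{radius} $r$ if $\varphi(x)_i$
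depends only on $x_{[i-r,i+r]}$. We say that $\varphi$ \emph{writes}
$\varphi(x)_{[i,j)}$ \emph{under} $x_{[i,j)}$.

Two words $w,w'$ over $\Sigma$, possibly empty or inadmissible, are
\emph{equivalent}, $w\approx w'$, if
\[
uwv\in\Lang(X)\iff uw'v\in\Lang(X)\qquad\text{for all words }u,v.
\]
Since $X$ is sofic, the classes form a finite monoid under concatenation. Let
$K$ be its cardinality. Two of the words $a^0,\dots,a^K$ are equivalent, and
therefore
\begin{equation}\label{eq:up}
a^{j+K!}\approx a^j\qquad\text{for all words $a$ and all }j\ge K.
\end{equation}
For words over $\widetilde\Sigma$, equivalence refers to $\tX$. Let $\Delta_j$
be the set of classes of the words of length $j$ over $\widetilde\Sigma$. Choose
$T,Q\ge1$ with $\Delta_T=\Delta_{T+Q}$. From $\Delta_{j+1}=\Delta_j\Delta_1$ we
get
\begin{equation}\label{eq:down}
\Delta_{j+Q}=\Delta_j,\qquad j\ge T.
\end{equation}

An admissible word $s$ is \emph{synchronizing} if $usv$ is admissible whenever
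$us$ and $sv$ are. This property depends only on the class of $s$, and it passes
to admissible words that contain $s$. A sofic system has finitely many follower
sets $\Gamma^+(s)=\{v: sv\text{ is admissible}\}$. As
$\Gamma^+(us)\subset\Gamma^+(s)$, an admissible word with a minimal follower set
is synchronizing.

We recall the marker lemma (\cite{Kr1}, \cite[Lemma 10.1.8]{LM}) with its usual
proof, since we need a bound on the radius.

\begin{lemma}\label{lem:marker}
Let $H\ge1$. There is a shift invariant rule, of radius
$H\card(\Sigma)^{2H+1}$, that marks coordinates of the points
$x\in\Sigma^{\Z}$ as follows. Distinct markers are more than $H$ apart. Points
of period at most $H$ have no markers. On an interval of at least $2H+1$
integers without a marker, $x$ agrees with a unique point of $\Sigma^{\Z}$ of
period at most $H$.
\end{lemma}

\begin{proof}
Go through the words $w$ of length $2H+1$ that have no period $\le H$, in a
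fixed order. At the stage of $w$, mark each $i$ with $x_{[i-H,i+H]}=w$ that has
no marker from an earlier stage within distance $H$. Distinct occurrences of $w$
are more than $H$ apart, hence so are the markers. Each stage adds at most $H$
to the radius.

If $[i-H,i+H]$ contains no marker, then $x_{[i-H,i+H]}$ has a period $\le H$.
Consecutive windows of this kind share $2H$ coordinates. Two points with periods
$p$ and $p'$ that agree on $p+p'$ consecutive coordinates are equal \cite{FW},
and the last assertion follows.
\end{proof}

\section{An auxiliary decomposition}
From now on we fix
\begin{equation}\label{eq:H}
H\ge K+T,
\end{equation}
and we put
\[
D=KH,\qquad C=2D+2H,\qquad R=H\card(\Sigma)^{2H+1}+D+C.
\]
In a point $x\in X$ we place \emph{cuts} of two kinds. Each cut has a
\emph{label}, which is a non-empty word of length at most $H$.

\begin{enumerate}
\item Let $m$ be a marker. There are $m\le i<i'\le m+K$ with
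$x_{[m,i)}\approx x_{[m,i')}$. Take the lexicographically first such pair, and
cut at $i$ with label $x_{[i,i')}$.
\item Suppose that $[i-D,i+D]$ contains no marker, so that $x$ agrees there with
a point of least period $p\le H$. If $x_{[i,i+p)}$ is the lexicographically
first of its $p$ distinct cyclic permutations, cut at $i$ with label
$x_{[i,i+p)}$.
\end{enumerate}
The cuts and their labels are given by a shift invariant rule of radius $R-C$.
If $i<j$ are consecutive cuts with labels $a$ and $b$, we call $c=x_{[i,j)}$ a
\emph{block} of \emph{type} $(a,c,b)$. The block is \emph{periodic} if $a=c=b$.

\begin{lemma}\label{lem:cuts}
Let $x\in X$.
\begin{enumerate}
\item[(a)] Among any $C$ consecutive integers there is a cut.
\item[(b)] A block that is not periodic has length at least $H-K$. If
$x\in\PH(X)$, then all blocks are periodic.
\item[(c)] Let consecutive cuts have labels $a_0,\dots,a_t$, and let
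$c_1,\dots,c_t$ be the blocks between them. If $e_0,\dots,e_t\ge0$ are multiples
of $K!$, then
\[
a_0^{e_0}c_1a_1^{e_1}\cdots c_ta_t^{e_t}\in\Lang(X).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $[i,i+2D+H)$ contains a marker, then the cut of this marker lies in
$[i,i+C)$. Otherwise $[i+D,i+D+H)$ contains a cut of the second kind.

(b) The cut of a marker $m$ lies in $[m,m+K)$. All other markers, and all cuts
of the second kind, are more than $H$ away from $m$. So consecutive cuts $i<j$
with $j-i<H-K$ are both of the second kind, and $[i-D,j+D]$ contains no marker.
The same holds for all consecutive cuts if $x\in\PH(X)$. In both cases $x$
agrees on $[i-D,j+D]$ with a single periodic point, which is cut once in every
least period. Hence the block is periodic.

(c) A cut $i$ with label $a$ satisfies
\begin{equation}\label{eq:absorb}
x_{[i-D,i)}\,a^{K!}\approx x_{[i-D,i)}.
\end{equation}
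For the first kind this follows from $x_{[m,i)}a\approx x_{[m,i)}$. For the
second kind it follows from \eqref{eq:up}, because $x_{[i-D,i)}$ ends with
$a^K$. Now prefix to the word in (c) the $D$ symbols of $x$ that precede its
first cut, and delete the powers $a_j^{e_j}$ from left to right. By
\eqref{eq:absorb} no deletion changes the class, and what remains occurs in $x$.
\end{proof}

\section{Homomorphisms}
Let $\mathcal A$ be the set of words $a$ with $1\le\ell(a)\le H$ and
$a^\infty\in X$. Let $\Omega$ be the finite set of triples $(a,c,b)$ such that
\[
a,b\in\mathcal A,\qquad \ell(c)\le C,\qquad
a^jcb^j\in\Lang(X)\ \text{ for all }j.
\]
By Lemma \ref{lem:cuts}(a) and (c), the type of every block is in $\Omega$.

Let $\varphi_\circ:\PH(X)\to\PH(\tX)$ be a homomorphism. For $a\in\mathcal A$
define the word $\tilde a$ by $\ell(\tilde a)=\ell(a)$ and
$\varphi_\circ(a^\infty)=\tilde a^\infty$. Given $k\ge K$ and a map $\Theta$
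from $\Omega$ to the words over $\widetilde\Sigma$, we form a graph with vertex
set $\mathcal A$, in which each edge has an input word and an output word:
\[
\begin{array}{llll}
 &\text{edge}&\text{input}&\text{output}\\[2pt]
\text{for }a\in\mathcal A:&a\to a\quad&a&\tilde a\\
\text{for }(a,c,b)\in\Omega:\quad&a\to b&a^kcb^k\quad&\Theta(a,c,b).
\end{array}
\]
We reserve the name \emph{loop} for the edges in the first line. Inputs and
outputs are concatenated along finite paths. We say that $\Theta$
\emph{accompanies} $\varphi_\circ$, with \emph{order} $k$, if
\begin{enumerate}
\item[(A)] $\ell(\Theta(a,c,b))=\ell(a^kcb^k)$ for all $(a,c,b)\in\Omega$;
\item[(B)] every path with input in $\Lang(X)$ has its output in $\Lang(\tX)$.
\end{enumerate}
The order can be raised by any $e\ge0$: the map
$(a,c,b)\mapsto\tilde a^e\,\Theta(a,c,b)\,\tilde b^e$ accompanies
$\varphi_\circ$ with order $k+e$, since each of its edges has the input and the
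output of a path in the old graph.

\begin{lemma}\label{lem:nec}
If $\varphi_\circ$ extends to a homomorphism $\varphi:X\to\tX$ of radius $r$,
then $\varphi_\circ$ has an accompanying map of order $k=\max\{r,K\}$.
\end{lemma}

\begin{proof}
Let $\Theta(a,c,b)$ be the word that $\varphi$ writes under $a^kcb^k$ in the
point $\cdots aacbb\cdots$. Then (A) holds. Consider a path from $a'$ to $b'$
with admissible input $w$. If it consists of loops, its output is a power of
$\tilde a'$, which is admissible. Otherwise $w$ begins with $(a')^k$ and ends
with $(b')^k$, so that $x=\cdots a'a'wb'b'\cdots$ is in $X$ by \eqref{eq:up}. In
$x$ the input of each edge $a\to b$ of the path is preceded by $a^k$ and
followed by $b^k$. As $k\ge r$, the word that $\varphi$ writes under this input
is the output of the edge. So the output of the path occurs in $\varphi(x)$.
\end{proof}

\begin{lemma}\label{lem:suf}
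If $\Theta$ accompanies $\varphi_\circ$, then $\varphi_\circ$ extends to a
homomorphism $\varphi:X\to\tX$ of radius $R$. Under a non-periodic block of type
$(a,c,b)$ it writes a word that is equivalent to a word containing
$\Theta(a,c,b)$.
\end{lemma}

\begin{proof}
Raise the order $k$ to a multiple of $K!\,Q$. Then the length of $\Theta(a,c,b)$
exceeds $\ell(c)$ by a multiple of $Q$. For $\ell(c)\ge T$ we can therefore, by
\eqref{eq:down}, choose a word
\[
\theta(a,c,b)\approx\Theta(a,c,b),\qquad \ell(\theta(a,c,b))=\ell(c).
\]
Let $\varphi$ write $\tilde a$ under each periodic block $a$, and
$\theta(a,c,b)$ under each non-periodic block of type $(a,c,b)$. By Lemma
\ref{lem:cuts}(a), (b) and \eqref{eq:H}, this defines a homomorphism
$X\to\widetilde\Sigma^{\Z}$ of radius $R$ that extends $\varphi_\circ$.

It remains to see that $\varphi(x)\in\tX$. A finite run of consecutive blocks of
$x$ determines a path, with a loop for each periodic block and the edge of
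$(a,c,b)$ for each non-periodic block of type $(a,c,b)$. The input of this path
is the word in Lemma \ref{lem:cuts}(c) with exponents $e_j\in\{0,k,2k\}$, so it
is admissible. By (B) the output is admissible. The word that $\varphi$ writes
under the run is equivalent to this output, so it is admissible too.
\end{proof}

The two lemmas prove the first criterion.

\begin{theorem}\label{thm:hom}
Let $X$ and $\tX$ be sofic systems, and let $H\ge K+T$. For a homomorphism
$\varphi_\circ:\PH(X)\to\PH(\tX)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\varphi_\circ$ extends to a homomorphism $X\to\tX$.
\item[(ii)] $\varphi_\circ$ has an accompanying map.
\item[(iii)] $\varphi_\circ$ extends to a homomorphism $X\to\tX$ of radius $R$.
\end{enumerate}
In particular, there is a homomorphism $X\to\tX$ if and only if some
$\varphi_\circ$ has an accompanying map.
\end{theorem}

\begin{remark}\label{rem:hom}
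The following comparison with \cite{Kr2} is not used in the proofs. There the
accompanying map is defined on non-periodic points $z=\cdots aacbb\cdots$ in a
normal form. The words $a,b$ are primitive, and the periodic tails absorb as
much of $c$ as possible. Moreover, certain $z$ are discarded in which $c$ is
equivalent to a word that is shorter by a multiple of $\gamma(a)\ell(a)$, where
$\gamma(a)$ is the eventual period of the classes of the powers of $a$. The
value at $z$ describes a point $\tilde z$. The formulas in \cite{Kr2} contain
misprints, and we read its two conditions as follows. The tails of $\tilde z$
are the $\varphi_\circ$-images of the tails of $z$. If translates of finitely
many $z$ are spliced along long common periodic stretches to a point of $X$,
then the same translates of the $\tilde z$ splice to a point of $\tX$.

Such data give an accompanying map in our sense. For $(a,c,b)\in\Omega$ choose,
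among the words $c'$ with $\ell(c')=\ell(c)$ and $a^Kc'\approx a^Kc$, one that
has the longest common prefix with $aaa\cdots$. Then $\cdots aac'bb\cdots$ is
periodic or is a translate of one of the points $z$. Indeed, if its normal form
were discarded, we could shorten the middle word and lengthen that prefix by the
same amount. For large $k$ let $\Theta(a,c,b)$ be the word under $a^kc'b^k$ in
the $\varphi_\circ$-image, or in the translate of $\tilde z$, respectively.
Replacing $c$ by $c'$ does not change the class of an input, so (B) follows from
the splicing condition. Conversely, (ii) gives such data, with
$\tilde z=\varphi(z)$.

To have finitely many candidates, \cite{Kr2} also puts $\tilde z$ in normal form
and requires its offset to be smaller than the greatest common divisor of the
periods of its tails. Here (iii) serves that purpose. We do not assert the bound
on the offset, which as printed cannot always be met. For example, let $X$ have
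the allowed transitions $00,01,12,21,20,03,32$, let $\varphi$ change $3$ to $1$,
and let $\tX=\varphi(X)$. The bound would send the triple $(0,3,21)$ to a triple
$(0,\tilde c,21)$, and $\tX$ has no such triple in normal form.
\end{remark}

\section{Decidability}
Let $X$ and $\tX$ be given by labelled graphs. Their monoids can be computed,
and with them $K$, $T$, a value of $H$, and $R$. There are finitely many block
maps of radius $R$ on $X$. For each of them one can write down a labelled graph
that presents the image of $X$. Inclusion of regular languages is decidable
\cite{HU}, so one can test whether this image lies in $\tX$. One can also
compare the block map with $\varphi_\circ$ on the finite set $\PH(X)$. Hence the
conditions of Theorem \ref{thm:hom} are decidable, and so is the existence of a
homomorphism $X\to\tX$.

The synchronizing words of $\tX$ form a union of classes, which can be read off
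from the multiplication table of the monoid. They are therefore a computable
regular language, and one can also test whether one of them occurs in the image
of a given block map.

\section{Surjective homomorphisms}
In this section $X$ is topologically transitive, $\tX$ is topologically mixing,
and $\ent(X)>\ent(\tX)$. We fix $n$ such that $X$ has a non-periodic point $x^*$
in which all words of length $n$ are synchronizing. Such an $n$ can be computed.
Take a non-empty synchronizing word $s$ and an admissible word $svs$. As $X$ is
infinite and transitive, some admissible word $sws$ does not occur in
$(sv)^\infty$. The point $x^*=\cdots svsv\,sws\,vsvs\cdots$ is not periodic, and
$s$ occurs in it with bounded gaps. We strengthen \eqref{eq:H} to
\begin{equation}\label{eq:Hn}
H\ge K+\max\{T,n\}.
\end{equation}

Select one word from each class of synchronizing words of $X$. Let $\Omega^-$ be
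the set of pairs $(s,a)$, with $s$ a selected word and $a\in\mathcal A$, such
that $sa^j\in\Lang(X)$ for all $j$. Define the set $\Omega^+$ of pairs $(a,s)$
symmetrically. Let $\Theta^-$ and $\Theta^+$ be maps from $\Omega^-$ and
$\Omega^+$ to the synchronizing words of $\tX$. We enlarge the graph of Section
4 by two vertices $\ominus,\oplus$ and the following edges:
\[
\begin{array}{llll}
 &\text{edge}&\text{input}&\text{output}\\[2pt]
\text{for }(s,a)\in\Omega^-:\quad&\ominus\to a\quad&sa^k\qquad&\Theta^-(s,a)\\
\text{for }(a,s)\in\Omega^+:&a\to\oplus&a^ks&\Theta^+(a,s).
\end{array}
\]
The triple $(\Theta^-,\Theta,\Theta^+)$ \emph{accompanies} $\varphi_\circ$ if
$\Theta$ satisfies (A), and (B) holds in the enlarged graph.

\begin{remark}\label{rem:onto}
Conditions $B(-)$, $B(+)$ and $B(0)$ of \cite{Kr2}, read as in Remark
\ref{rem:hom} and for chains of all lengths, correspond to the paths that start
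at $\ominus$, that end at $\oplus$, and that do both. In \cite{Kr2} a
synchronizing word has to precede the maximal periodic tail of $saaa\cdots$. This
is no restriction: extend $s$ to the left, first so that it contains a word that
does not occur in $a^\infty$, and then by a synchronizing word. The follower set
of $s$ does not change.
\end{remark}

\begin{lemma}\label{lem:nec2}
If $\varphi_\circ$ extends to a surjective homomorphism $\varphi:X\to\tX$, then
$\varphi_\circ$ has an accompanying triple.
\end{lemma}

\begin{proof}
Take $r$, $k$ and $\Theta$ as in Lemma \ref{lem:nec}. By surjectivity there is a
word $u\in\Lang(X)$ that the block map of $\varphi$ sends to a synchronizing
word, of length $\ell(u)-2r$. For $(s,a)\in\Omega^-$ choose $g$ with
$ugs\in\Lang(X)$. As $s$ is synchronizing, some point of $X$ ends in
$ugsaaa\cdots$. Let $\Theta^-(s,a)$ be the word that $\varphi$ writes there
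under $ugsa^k$, without its first $r$ symbols. It begins with the image of $u$,
so it is synchronizing. Define $\Theta^+$ symmetrically.

Consider a path with admissible input that does not consist of loops. Extend the
input on the left by the corresponding word $ug$ if the path starts at
$\ominus$, and by $\cdots aa$ if it starts at $a\in\mathcal A$. Do the same on
the right. By the synchronizing property and \eqref{eq:up}, the result occurs in
a point $x\in X$. As in Lemma \ref{lem:nec}, each edge appears in $x$ with the
surroundings that were used to define its output. So the output of the path
occurs in $\varphi(x)$.
\end{proof}

\begin{lemma}\label{lem:hit}
If $\varphi_\circ$ has an accompanying triple, then it extends to a homomorphism
$X\to\tX$ of radius $R$ in whose image a synchronizing word of $\tX$ occurs.
\end{lemma}

\begin{proof}
Let $(\Theta^-,\Theta,\Theta^+)$ have order $k$. Call $(a,c,b)\in\Omega$
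\emph{special} if $c$ is synchronizing, and in that case let $s\approx c$ be the
selected word. Let $e$ be a large multiple of $K!$. Since $\tX$ is mixing, we can
choose for every special triple a word $g$ such that
\[
\Theta'(a,c,b)=\Theta^+(a,s)\,g\,\Theta^-(s,b)
\]
is admissible and has the length of $a^{k+e}cb^{k+e}$. For the other triples put
$\Theta'(a,c,b)=\tilde a^e\,\Theta(a,c,b)\,\tilde b^e$.

We check (B) for $\Theta'$, with order $k+e$. Take a path with admissible input.
By \eqref{eq:up} this input stays admissible if the input of each special edge
is replaced by $a^ksb^k$. Break the path at each special edge, ending the piece
on the left with the edge of $(a,s)$ and starting the piece on the right with
the edge of $(s,b)$. Each piece has the input and the output of a path in the
enlarged graph, and its input is a subword of the modified input. So the outputs
of the pieces are admissible. In the output of the whole path they alternate
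with the admissible words $\Theta'(a,c,b)$ of the special edges, which they
overlap in the synchronizing words $\Theta^+(a,s)$ and $\Theta^-(s,b)$. Hence
the whole output is admissible.

Apply Lemma \ref{lem:suf} to $\Theta'$. The point $x^*$ is not periodic, so it
has a non-periodic block. By Lemma \ref{lem:cuts}(b) and \eqref{eq:Hn} this
block has length at least $n$, so its type $(a,c,b)$ is special. The admissible
word that is written under it is equivalent to a word containing
$\Theta'(a,c,b)$, and is therefore synchronizing.
\end{proof}

\begin{lemma}\label{lem:recode}
Let $\varphi:X\to\tX$ be a homomorphism in whose image a synchronizing word $v$
of $\tX$ occurs. Then there is a surjective homomorphism $\zeta:X\to\tX$ that
agrees with $\varphi$ on $\PH(X)$.
\end{lemma}

\begin{proof}
We use the Fischer cover $G$ of $\tX$ \cite{F}. Its vertices are the sets
$\Gamma^+(vw)$ with $vw\in\Lang(\tX)$, and an edge labelled $\sigma$ leads from
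$\Gamma^+(vw)$ to $\Gamma^+(vw\sigma)$ whenever $vw\sigma\in\Lang(\tX)$. By
transitivity the labels of the bi-infinite paths are exactly the points of
$\tX$. Every path labelled $v$ ends at the vertex $q=\Gamma^+(v)$. Since $\tX$
is mixing, it follows that any two vertices are joined by paths of all large
lengths. A path is determined by its initial vertex and its label, so the number
of paths of length $N$ is at most a constant times $\card\Lang_N(\tX)$.

Say that a word $u$ \emph{ends at} $i$ in $x$ if $x_{[i-\ell(u),i)}=u$. We
compose $\varphi$ with a power of the shift, to be undone at the end, so that
$\varphi(x)_i$ depends only on $x_{(-\infty,i]}$. Then there is a word
$u\in\Lang(X)$ such that
\begin{equation}\label{eq:uv}
\text{if $u$ ends at $i$ in $x$, then $v$ ends at $i$ in $\varphi(x)$.}
\end{equation}
As $X$ is infinite and transitive, we can extend $u$ to the left so that it is
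synchronizing and does not occur in some periodic point $p$ of $X$.

\emph{A code.} Call a non-empty word $w$ a \emph{return} if $uw$ is admissible
and ends with $u$. Since $u$ is synchronizing, concatenations of returns are
returns. Every class contains a word of length less than $K$, so every
$w\in\Lang_j(X)$ lies in a return $gwg'u$ with $\ell(g),\ell(g')<K$. Thus at
least $K^{-2}\card\Lang_j(X)$ returns have a common length
$m\le j+2K+\ell(u)$. Taking $j$ large, we obtain from $\ent(X)>\ent(\tX)$ a set
$\mathcal B$ of returns of length $m$ with
\begin{equation}\label{eq:many}
\log\card\mathcal B>m\ent(\tX).
\end{equation}
Next, place a long word of $p$ between two occurrences of $u$ in an admissible
word. Two consecutive occurrences of $u$ in this word are more than $m$ apart.
This gives a return $z$ with $\ell(z)>m$ such that $u$ occurs in $uz$ only as
prefix and as suffix. Put
\[
\mathcal W=\{zw_1\cdots w_t: w_1,\dots,w_t\in\mathcal B\},\qquad
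N=\ell(z)+tm.
\]
By \eqref{eq:many} we can take $t$ so large that there is a map $\pi$ of
$\mathcal W$ onto the set of paths of length $N$ in $G$. We also require that
$N>H$ and that every ordered pair of vertices is joined by a path of length $N$.
For each pair we fix such a \emph{default path}.

A \emph{slot} of $x\in X$ is an interval $[i,i+N)$ that carries a word of
$\mathcal W$ and for which $u$ ends at $i$. Distinct slots are disjoint. Indeed,
if $u$ ends at some $i'\in(i,i+N)$, then $i'\ge i+\ell(z)$, so $u$ ends again in
$(i',i'+m]$. By the choice of $z$, no slot starts at such an $i'$.

\emph{The map.} Assign a vertex $q_i$ to each endpoint $i$ of a slot. If both
$[i-N,i)$ and $[i,i+N)$ are slots, let $q_i$ be the terminal vertex of
$\pi(x_{[i-N,i)})$. Otherwise let $q_i=q$. To a slot $[i,i+N)$ assign the path
$\pi(x_{[i,i+N)})$ if this path leads from $q_i$ to $q_{i+N}$, and otherwise the
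default path from $q_i$ to $q_{i+N}$. Let $\zeta(x)$ carry on each slot the
label of its path, and let $\zeta(x)$ agree with $\varphi(x)$ outside the slots.
This rule is shift invariant and has finite radius. Slots are disjoint and
$N>H$, so the points of $\PH(X)$ have no slots, and on them $\zeta=\varphi$.

To see that $\zeta(x)\in\tX$, take a bi-infinite path labelled $\varphi(x)$. By
\eqref{eq:uv} it is at $q$ at both endpoints of every slot. Replace its segments
on the slots by the assigned paths. They fit together where two slots meet, and
at every other endpoint they are at $q$. The result is a bi-infinite path
labelled $\zeta(x)$.

Finally let $y\in\tX$. Write a path labelled $y$ as
$\cdots\pi(w_{-1})\pi(w_0)\pi(w_1)\cdots$, with $w_j\in\mathcal W$ and with
$\pi(w_j)$ on $[jN,(j+1)N)$. The $w_j$ are returns, so
$x=\cdots w_{-1}w_0w_1\cdots$ is in $X$, and its slots are exactly these
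intervals. The vertex $q_{jN}$ is the terminal vertex of $\pi(w_{j-1})$, which
is the initial vertex of $\pi(w_j)$. So the $j$-th slot is assigned $\pi(w_j)$,
and $\zeta(x)=y$.
\end{proof}

\begin{theorem}\label{thm:onto}
Let $X$ be a topologically transitive and $\tX$ a topologically mixing sofic
system with $\ent(X)>\ent(\tX)$, and let $H$ satisfy \eqref{eq:Hn}. For a
homomorphism $\varphi_\circ:\PH(X)\to\PH(\tX)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\varphi_\circ$ extends to a homomorphism of $X$ onto $\tX$.
\item[(ii)] $\varphi_\circ$ has an accompanying triple.
\item[(iii)] $\varphi_\circ$ extends to a homomorphism $X\to\tX$ of radius $R$
in whose image a synchronizing word of $\tX$ occurs.
\end{enumerate}
In particular, there is a homomorphism of $X$ onto $\tX$ if and only if some
$\varphi_\circ$ has an accompanying triple, and this is decidable.
\end{theorem}

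\begin{proof}
Lemmas \ref{lem:nec2}, \ref{lem:hit} and \ref{lem:recode} give
(i)$\Rightarrow$(ii), (ii)$\Rightarrow$(iii) and (iii)$\Rightarrow$(i). There
are finitely many $\varphi_\circ$, and (iii) is decidable by Section 5.
\end{proof}

\end{document}
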